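# Non-commutative counting in $D^b(A_n)$ via the root lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov and Katzarkov counted the subcategories of $D^b(A_n)$ equivalent to $D^b(A_k)$, both individually and up to auto-equivalence. We give a short proof of their theorem, valid over any field. It rests on one observation in the Grothendieck group: rooks on a chessboard, any two of which share a line, all stand on one line. This observation determines both the subcategories and the action of the auto-equivalences on them. We also recover the numbers of non-commutative curves in $D^b(A_n)$.

**Contents.** 1. Introduction. 2. Notations. 3. Basics. 4. Main definition. 5. Non-commutative counting in $D^b(A_n)$.

## 1. Introduction

In [DK1] Dimitrov and Katzarkov introduced the set $C^{\Gamma}_{\mathcal A}(\mathcal T)$ of copies of a triangulated category $\mathcal A$ inside another one, $\mathcal T$, modulo a group $\Gamma$ of auto-equivalences. In [DK2] they computed these sets in examples. The principal computation there, which occupies most of Section 10, is the following theorem. A *subgon* of a polygon means a subset of its vertices.

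**Theorem 1.1.** *Let $\mathbb K$ be a field and $k,n\ge1$. Let $\mathcal T=D^b(A_n)$, with Serre functor $S$.*

(a) *The set $C^{\{\mathrm{Id}\}}_{D^b(A_k)}(\mathcal T)$ is in bijection with the set of $(k+1)$-subgons of a regular $(n+1)$-gon. It is non-empty iff $k\le n$, and it has $\binom{n+1}{k+1}$ elements.*

(b) *Under this bijection $S$ acts as the rotation by one step, and every $\mathbb K$-linear auto-equivalence acts as a rotation. Hence $C^{\langle S\rangle}_{D^b(A_k)}(\mathcal T)=C^{\mathrm{Aut}_{\mathbb K}(\mathcal T)}_{D^b(A_k)}(\mathcal T)$ is the set of $(k+1)$-subgons up to rotation.*

(c) *For $k\le n$ and $D=\gcd(k+1,n+1)$, the number $c_{k,n}$ of elements of this set is*

$$
c_{k,n}=\frac1{n+1}\sum_{d\mid D}\varphi(d)\binom{(n+1)/d}{(k+1)/d}
=\sum_{y\mid x\mid D}\frac{D\,\mu(x/y)}{(k+1)\,x}\binom{y\frac{n+1}{D}-1}{y\frac{k+1}{D}-1}. \tag{1}
$$

In [DK2] the field is algebraically closed, and the answer is given as the second sum in (1).

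The proof in [DK2] finds the subcategories by induction on exceptional collections, with a case analysis of mutations. It computes $S$ from helices and imports the description of $\mathrm{Aut}_{\mathbb K}(\mathcal T)$ from [MY]. It then counts orbits through a theory of "$d$-additive sequences".

A second proof can be assembled from the literature. Thick subcategories of $\mathcal T$ correspond to non-crossing partitions [Br], [IT]; see [KS] for a recent account in terms of polygons. The Auslander–Reiten translation rotates these partitions [Kö]. One selects the partitions with exactly one non-singleton block and applies [MY] and Burnside's lemma. This route is shorter to state, but it depends on classifying all thick subcategories and all auto-equivalences.

The proof below needs neither classification, and it uses no mutations, tilting theory or Auslander–Reiten quivers. Its inputs are the three textbook facts in Section 3. A fully faithful functor $D^b(A_k)\to D^b(A_n)$ sends the $k$ indecomposable projectives to roots $e_p-e_q$ with pairwise scalar products $1$. These roots must all have the same $p$ or all have the same $q$, and this gives the subgon (Lemma 5.1). The same lemma with $k=n$ handles the auto-equivalences. Every subgon is realized by choosing $k$ of the $n$ projectives and rotating.

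The ingredients have precedents. The closest in method is the work of Hubery and Krause [HK], who study embeddings of hereditary categories through Grothendieck groups with the Euler form. Indecomposables appear as chords of a polygon in [Ar], and the cyclic symmetry is developed in [N] and [DyK]. The description of the root subsystems of $A_n$ behind Lemma 5.1 is classical. So is the first sum in (1), which counts necklaces; it is remarked in [DK2] that Redfield–Pólya theory could be used for this count. Our contribution is the direct passage from these elementary ingredients to Theorem 1.1.

For completeness, Section 4 also proves the formal functoriality statement [DK2, Theorem 1.1], with no claim of novelty. Subsection 5.4 counts the non-commutative curves of every genus in $D^b(A_n)$. The separate examples of [DK2] (two affine quivers, $D_4$ and $\mathbb P^2$) are not treated here.

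## 2. Notations

All categories and functors are $\mathbb K$-linear. As in [DK2], *ffe* abbreviates "fully faithful exact". Subcategories are full and closed under isomorphism, and $F(\mathcal B)$ is the essential image of $\mathcal B$ under $F$. We write $F_*$ for the map induced on Grothendieck groups. The Euler form is
$$\chi(X,Y)=\sum_i(-1)^i\dim\mathrm{Hom}(X,Y[i]).$$
Euler's function and the Möbius function are denoted by $\varphi$ and $\mu$.

The category $D^b(A_n)$ does not depend on the orientation of the quiver. We take $A_n$ to be $0\to1\to\dots\to n-1$ and put $\mathcal T_n=D^b(A_n)$. (In Section 10 of [DK2] this category is called $\mathcal T_{n-1}$.)

The vertices of the regular $(n+1)$-gon are $0,\dots,n$, added modulo $n+1$. For $0\le a<b\le n$, let $M_{a,b}=M_{b,a}$ be the representation with $\mathbb K$ at $a,\dots,b-1$, identity maps between these, and zero elsewhere. We put $P_a=M_{a,n}$ for $a<n$, and $P_n=0$.

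## 3. Basics

We use the following standard facts; see [G] and [H, Chapter I].

**(A)** The indecomposable objects of $\mathcal T_n$ are the shifts of the $M_{a,b}$, and every object is a finite direct sum of them.

**(B)** The indecomposable projective representations are $P_0\supset P_1\supset\dots\supset P_{n-1}$, and $\mathrm{Hom}(P_a,V)=V_a$. Their classes form a basis of $K_0(\mathcal T_n)$, and $\mathcal T_n\simeq K^b(\mathrm{proj}\,A_n)$.

**(C)** The derived Nakayama functor $S$ is a Serre functor, that is, an exact auto-equivalence with $\mathrm{Hom}(X,Y)^*\cong\mathrm{Hom}(Y,SX)$. It sends $P_a$ to the injective representation $M_{0,a+1}$.

Let $e_0,\dots,e_n$ be the standard orthonormal basis of $\mathbb Z^{n+1}$. We identify $K_0(\mathcal T_n)$ with the lattice of vectors of coordinate sum zero by setting $[P_a]=e_a-e_n$.

**Lemma 3.1.**

(a) *$[M_{a,b}]=e_a-e_b$ for $a<b$. Hence every indecomposable object has class $e_p-e_q$ with $p\ne q$, and it is then a shift of $M_{p,q}$.*

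(b) *The form $\chi$ is non-degenerate, and $\chi(x,y)+\chi(y,x)=x\cdot y$.*

(c) *$S_*(e_a-e_b)=-(e_{a+1}-e_{b+1})$.*

*Proof.* (a) Use (A) and the exact sequence
$$0\to P_b\to P_a\to M_{a,b}\to0. \tag{2}$$

(b) By (B), $\chi(P_a,P_b)$ is $1$ for $a\ge b$ and $0$ for $a<b$. This matrix is unitriangular. Its symmetrization has entries $1+\delta_{ab}=(e_a-e_n)\cdot(e_b-e_n)$.

(c) By (C) and (a), $S_*(e_a-e_n)=e_0-e_{a+1}$. This is the claim for $b=n$, and the general case follows by subtraction. ∎

## 4. Main definition

**Definition 4.1** ([DK2, Section 4]). Let $\mathcal A,\mathcal T$ be triangulated categories and let $\Gamma\subset\mathrm{Aut}_{\mathbb K}(\mathcal T)$ be a subgroup. Two ffe functors $F,F':\mathcal A\to\mathcal T$ are equivalent if $F\circ\alpha\cong\beta\circ F'$ for an auto-equivalence $\alpha$ of $\mathcal A$ and some $\beta\in\Gamma$. The set of equivalence classes is $C^\Gamma_{\mathcal A}(\mathcal T)$.

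**Lemma 4.2.** *The assignment $F\mapsto F(\mathcal A)$ identifies $C^\Gamma_{\mathcal A}(\mathcal T)$ with the set of $\Gamma$-orbits of triangulated subcategories of $\mathcal T$ equivalent to $\mathcal A$.*

*Proof.* An ffe functor is an exact equivalence onto its essential image, so these subcategories are exactly the images $F(\mathcal A)$. If $F\alpha\cong\beta F'$, then $F(\mathcal A)=\beta(F'(\mathcal A))$. Conversely, if this equality holds, take $\alpha=F^{-1}\beta F'$, where $F^{-1}:F(\mathcal A)\to\mathcal A$ is a quasi-inverse. ∎

For a family $\mathcal J$ of triangulated categories, let $C_{\mathcal J}(\mathcal T)$ be the set of triangulated subcategories equivalent to a member of $\mathcal J$. In [DK2] it carries four structures:

- the order by inclusion;
- a directed graph, with edges the pairs of distinct $\mathcal B_1,\mathcal B_2$ such that $\mathrm{Hom}(\mathcal B_2,\mathcal B_1)=0$;
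- a simplicial complex, whose simplices are the finite sets that can be ordered semi-orthogonally;
- for $\mathcal J=\{D^b(A_1)\}$, the label $\sum_i\dim\mathrm{Hom}(X,Y[i])$ on a one-sided edge $(\langle X\rangle,\langle Y\rangle)$, where $X,Y$ are exceptional.

**Proposition 4.3.** *An ffe functor $F:\mathcal T\to\mathcal T'$ induces an embedding $C_{\mathcal J}(\mathcal T)\to C_{\mathcal J}(\mathcal T')$ which preserves and reflects these structures.*

*Proof.* Since $F$ is an equivalence onto $F(\mathcal T)$, the map $\mathcal B\mapsto F(\mathcal B)$ is a bijection onto the members of $C_{\mathcal J}(\mathcal T')$ contained in $F(\mathcal T)$. The four structures are defined by inclusions and Hom-spaces. These are unchanged by an equivalence, and by passing from the full subcategory $F(\mathcal T)$ to $\mathcal T'$. ∎

## 5. Non-commutative counting in $D^b(A_n)$

### 5.1. Description of the subcategories

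For $U\subset\{0,\dots,n\}$ with $|U|\ge2$, let $\mathcal B_U\subset\mathcal T_n$ consist of the finite direct sums of shifts of the $M_{u,v}$ with $u,v\in U$. By Lemma 3.1(a), $M_{u,v}\in\mathcal B_U$ iff $u,v\in U$. Thus $\mathcal B_U$ determines $U$.

**Lemma 5.1.** *For every ffe functor $F:\mathcal T_k\to\mathcal T_n$ there are an injection $f:\{0,\dots,k\}\to\{0,\dots,n\}$ and a sign $\varepsilon$ such that*
$$F_*(e_a-e_b)=\varepsilon\,(e_{f(a)}-e_{f(b)})\qquad\text{for all }a,b. \tag{3}$$
*For any such $f$, the object $F(M_{a,b})$ is a shift of $M_{f(a),f(b)}$. Consequently $F(\mathcal B_U)=\mathcal B_{f(U)}$, and $F(\mathcal T_k)=\mathcal B_{\mathrm{Im}f}$.*

*Proof.* The functor $F$ preserves $\chi$, so $F_*$ preserves scalar products by Lemma 3.1(b). Each $F(M_{a,b})$ is indecomposable, since its endomorphism ring is $\mathbb K$. In particular, for $0\le a<k$ we can write
$$F_*(e_a-e_k)=[F(P_a)]=e_{p_a}-e_{q_a}.$$
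For $a\neq b$ these vectors have scalar product $1$. The product is positive, so $p_a=p_b$ or $q_a=q_b$. It is not $2$, so the two equalities do not both hold.

Thus the $(p_a,q_a)$ are distinct squares of a chessboard, any two of which share a row or a column. If two of them share a row, then all lie in that row, because a square outside it cannot share a column with both. If no two share a row, then all lie in one column.

If all $q_a$ equal $q$, put $f(a)=p_a$, $f(k)=q$ and $\varepsilon=1$. If instead all $p_a$ equal $p$, put $f(a)=q_a$, $f(k)=p$ and $\varepsilon=-1$. Then (3) holds for $b=k$, and for all $b$ by subtraction. For $a\ne b$ its left side has square $2$, so $f$ is injective. The remaining claims follow from Lemma 3.1(a) and (A). ∎

By Lemma 3.1(c), for $F=S$ we may take $f(a)=a+1$ and $\varepsilon=-1$. Therefore
$$S(\mathcal B_U)=\mathcal B_{U+1}. \tag{4}$$

**Proposition 5.2.** *The triangulated subcategories of $\mathcal T_n$ equivalent to $\mathcal T_k$ are exactly the $\mathcal B_U$ with $|U|=k+1$.*

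*Proof.* Lemma 5.1 shows that there are no others. Conversely, let $U=\{u_0<\dots<u_k\}$. By (4) we may rotate $U$ and assume that $u_k=n$.

By (B), $\mathrm{Hom}(P_a,P_b)$ is spanned by the inclusion if $a\ge b$, and is zero otherwise. Sending $P_a$ to $P_{u_a}$, and inclusions to inclusions, therefore defines a fully faithful additive functor $\mathrm{proj}\,A_k\to\mathrm{proj}\,A_n$. Applied termwise to complexes, it is bijective on chain maps and on homotopies. So it gives an ffe functor $\mathcal T_k\to\mathcal T_n$.

By Lemma 5.1 the image of this functor is $\mathcal B_{U'}$ for some $U'$ with $k+1$ elements. The image contains every $M_{u_a,n}$ with $a<k$, so $U'=U$. ∎

Together with Lemma 4.2, this proves Theorem 1.1(a).

### 5.2. The action of auto-equivalences

**Proposition 5.3.** *For every $G\in\mathrm{Aut}_{\mathbb K}(\mathcal T_n)$ there is a $j$ such that $G(\mathcal B_U)=\mathcal B_{U+j}$ for all $U$.*

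*Proof.* Serre duality gives $\chi(x,y)=\chi(y,S_*x)$. Hence
$$\chi(G_*y,G_*S_*x)=\chi(y,S_*x)=\chi(x,y)=\chi(G_*x,G_*y)=\chi(G_*y,S_*G_*x).$$
Since $G_*$ is onto and $\chi$ is non-degenerate, $G_*S_*=S_*G_*$.

Let $f$ be the permutation which Lemma 5.1 attaches to $G$. Evaluating both sides on $e_a-e_b$ with $a\ne b$ gives
$$e_{f(a+1)}-e_{f(b+1)}=e_{f(a)+1}-e_{f(b)+1}.$$
So $f(a+1)=f(a)+1$ for all $a$, and $f$ is the rotation by $j=f(0)$. ∎

Together with (4) and Lemma 4.2, this proves Theorem 1.1(b).

### 5.3. Formula

*Proof of Theorem 1.1(c).* For each $d\mid n+1$ there are $\varphi(d)$ rotations of order $d$. Such a rotation has $(n+1)/d$ cycles of length $d$, and a subset is invariant iff it is a union of cycles. So the rotation fixes $\binom{(n+1)/d}{(k+1)/d}$ subgons if $d\mid k+1$, and none otherwise. Burnside's lemma gives the first sum in (1).

In the second sum substitute $y=D/d$ and $x=yt$, so that $d\mid D$ and $t\mid d$. Since $\sum_{t\mid d}\mu(t)\,d/t=\varphi(d)$, the sum becomes
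$$\frac1{k+1}\sum_{d\mid D}\varphi(d)\binom{(n+1)/d-1}{(k+1)/d-1}.$$
This agrees with the first sum term by term, because $\binom{r}{s}=\frac rs\binom{r-1}{s-1}$. ∎

**Example 5.4.** We have $c_{2,5}=(20+2\cdot2)/6=4$ and $c_{3,6}=35/7=5$. The special cases (a)–(d) in the introduction of [DK2] are instances of (1) in which $D$ is $1$ or a prime, so that the first sum has at most two terms.

### 5.4. Non-commutative curves in $\mathcal T_n$

For $l\ge-1$, write $C^\Gamma_l(\mathcal T_n)$ for $C^\Gamma_{\mathcal A}(\mathcal T_n)$, where $\mathcal A$ is the derived category of the Kronecker quiver with $l+1$ arrows. The case $l=0$ is Theorem 1.1 with $k=2$.

**Corollary 5.5.** *For $l\ge1$ the set $C_l^\Gamma(\mathcal T_n)$ is empty. For $l=-1$ we have $|C^{\{\mathrm{Id}\}}_{-1}(\mathcal T_n)|=2\binom{n+1}{4}$ and*
$$
|C^{\langle S\rangle}_{-1}(\mathcal T_n)|=|C^{\mathrm{Aut}_{\mathbb K}(\mathcal T_n)}_{-1}(\mathcal T_n)|=
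\begin{cases}
\dfrac{n(n-1)(n-2)}{12}, & n\text{ even},\\[2mm]
\dfrac{(n-1)((n-1)^2+2)}{12}, & n\text{ odd}.
\end{cases}
$$

*Proof.* Let $a<b$, $c<d$ and $V=M_{c,d}$. By (2) and (B), $\bigoplus_i\mathrm{Hom}(M_{a,b},V[i])$ is the cohomology of $V_a\to V_b$, where $V_n=0$. Its dimension is $1$ if exactly one of $a,b$ lies in $\{c,\dots,d-1\}$, and $0$ otherwise. The two indecomposable projectives of the Kronecker quiver have a Hom-space of dimension $l+1$, so $l\ge1$ is impossible.

For $l=-1$ we have $\mathcal A=D^b(\mathbb K\times\mathbb K)$. The image of an ffe functor from $\mathcal A$ consists of the sums of shifts of two mutually orthogonal objects $M_{a,b}$ and $M_{c,d}$. Conversely, such a pair gives the ffe functor $(X,Y)\mapsto (X\otimes M_{a,b})\oplus (Y\otimes M_{c,d})$.

Orthogonality forces $(e_a-e_b)\cdot(e_c-e_d)=0$, so the four indices are distinct. For distinct indices, the computation above shows that orthogonality holds iff the chords $ab$ and $cd$ do not cross. Thus we are counting unordered pairs of disjoint chords, and every four vertices carry two such pairs. By (4) and Proposition 5.3, both groups act through the full group of rotations.

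A non-trivial rotation cannot fix each of two disjoint chords, for both would then be diameters. So if it fixes a pair, it exchanges the two chords, and its square is trivial. It is therefore the half-turn, and $n$ is odd. The pairs fixed by the half-turn consist of a non-diameter and its opposite. There are $\frac12\left(\binom{n+1}2-\frac{n+1}2\right)=\frac{(n+1)(n-1)}4$ of them. Burnside's lemma gives $\frac{n(n-1)(n-2)}{12}$ orbits for even $n$, and $\frac{n(n-1)(n-2)}{12}+\frac{n-1}4$ for odd $n$, as claimed. ∎
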